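\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}

\title{Chemotaxis with signal-dependent sensitivity and a logistic-type source:\\
A short proof of global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Neumann problem for the chemotaxis system
\[
  u_t=\Delta u-\chi_0\nabla\cdot\Big(\frac{u^m}{(1+v)^\beta}\nabla v\Big)+u-u^{1+\alpha},
  \qquad 0=\Delta v-v+u^\gamma
\]
in a bounded smooth domain, with $m\ge1$, $\alpha,\gamma>0$ and $\beta\ge0$.
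Chen, Ruau and Shen proved that every bounded positive global solution converges
exponentially in $C^1$ to $(1,1)$ in three regimes: for $\chi_0\le0$, and for
$\chi_0>0$ below either of two $\beta$-dependent thresholds, each with its own
condition on the exponents.

We give a short proof of this theorem with no loss in the thresholds. In each
regime, a differential inequality for one scalar quantity gives the convergence
and its rate together. The proof needs no general persistence theorem, limits of
time translates, strong maximum principle, auxiliary ODE system or linearization.
The pointwise estimate for $\nabla v$ follows in a few lines from classical heat
kernel bounds. One hypothesis, $\gamma\ge1$ in the third regime, is removed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb R^N$ be a bounded, connected, smooth domain. This paper
concerns the large-time behavior of the parabolic--elliptic Keller--Segel system
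\begin{equation}\label{E:main}
  \begin{dcases}
    u_t=\Delta u-\nabla\cdot\big(u^m\chi(v)\nabla v\big)+u-u^{1+\alpha}, & x\in\Omega,\\
    0=\Delta v-v+u^\gamma, & x\in\Omega,\\
    \partial_nu=\partial_nv=0, & x\in\partial\Omega,
  \end{dcases}
  \qquad \chi(s)=\frac{\chi_0}{(1+s)^\beta},
\end{equation}
where $m\ge1$, $\alpha,\gamma>0$, $\beta\ge0$ and $\chi_0\in\mathbb R$. As in
\cite{KS}, a population of density $u$ secretes a chemical of concentration $v$.
The chemical attracts the population if $\chi_0>0$ and repels it if $\chi_0<0$.
For $\beta>0$ the response weakens as $v$ grows. The only positive constant
solution is $(1,1)$.

For $\beta=0$, global stability of $(1,1)$ has been approached in two ways.
Tello and Winkler \cite{TW} trapped $u$ between the components of an ODE system.
Galakhov, Salieva and Tello \cite{GST} used this method to obtain convergence for
$0<\chi_0<1/2$, $\gamma\ge1$ and $\alpha+1\ge m+\gamma$; see also \cite{WX}. The
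second approach uses the entropy $\int_\Omega(u-1-\ln u)$ and reaches $\chi_0<4$
when $m=\alpha=\gamma=1$; see \cite{HZ,X}.

The case $\beta>0$ is the subject of a series of papers by Chen, Ruau and Shen
\cite{I,II,III}. Its difficulty is visible in the expanded first equation,
\begin{equation}\label{E:expanded}
  u_t=\Delta u-mu^{m-1}\chi(v)\nabla v\cdot\nabla u+u^mG+u(1-u^\alpha),
  \qquad
  G\coloneqq\chi(v)\Big(u^\gamma-v+\frac{\beta|\nabla v|^2}{1+v}\Big).
\end{equation}
The last term of $G$ has the wrong sign at a maximum of $u$ when $\chi_0>0$, and
at a minimum when $\chi_0<0$.

The global stability theorem \cite[Theorem~2.3]{II} overcomes this in three
regimes. Its proof has two stages. The first gives convergence without a rate. It
draws on a persistence theorem, compactness of time translates, the strong maximum
principle, an entropy, and an ODE comparison system. The second obtains the rate
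from linearized stability in fractional power spaces, which requires comparing
each threshold with the spectral one.

Here we prove the theorem in one stage. Put
\begin{equation}\label{E:Ml}
  M(t)\coloneqq\max\Big\{1,\max_{\overline\Omega}u(t,\cdot)\Big\},\qquad
  \ell(t)\coloneqq\min\Big\{1,\min_{\overline\Omega}u(t,\cdot)\Big\}.
\end{equation}
In the three regimes we take $F$ to be, respectively,
\[
  \int_\Omega\Big(1-\frac uM\Big),\qquad \int_\Omega h(u),\qquad
  \Big(\frac M\ell\Big)^{\alpha}-1,
\]
where $h$ is the entropy density of \cite{II}. Each satisfies
$F'\le-\min\{\mu F,d\}$ for large $t$, with $\mu,d>0$ and $\mu$ independent of the
solution. Hence $F$ decays exponentially, and one smoothing estimate transfers the
decay to $C^1$. Beyond textbook facts, we quote only the two heat kernel bounds
\eqref{E:Gauss}. No result of \cite{II} is used. Its other theorems, on general
persistence, linear stability and the model without a source, are not reproved
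here.

\smallskip
\noindent\textbf{Organization of the paper:} Section~\ref{S:results} states the
theorem and identifies the origin of each idea. Section~\ref{S:proof} gives the
proof. The smoothing estimate is proved in Appendix~\ref{S:appendix}.

\section{Statement of the main result and remarks}\label{S:results}

In this section, we fix notation, state the theorem, and compare it and its proof
with earlier work.

\subsection{Definitions and notation}

By a \emph{solution} we mean a global classical solution of \eqref{E:main} with
$u>0$ on $(0,\infty)\times\overline\Omega$ and
$\limsup_{t\to\infty}\Norm{u(t)}_\infty<\infty$. By standard regularity theory,
$u\in C^{1,2}$ and $v\in C^{0,2}$ on $(0,\infty)\times\overline\Omega$; compare
\cite[Proposition~1.1]{I}. We write $\Norm{\cdot}_p$ and $\Norm{\cdot}_{C^1}$ for
the norms of $L^p(\Omega)$ and $C^1(\overline\Omega)$, and
$\osc f=\max f-\min f$. Constants called $C$ may change from line to line and may
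depend on the solution, but not on $t$.

Let $C_G=C_G(\Omega)$ be the least constant such that
\begin{equation}\label{E:CG}
  |\nabla v|^2\le C_G\,v\,\osc f\quad\text{in }\overline\Omega
\end{equation}
whenever $0\le f\in C(\overline\Omega)$ and $v\in C^2(\overline\Omega)$ satisfy
\begin{equation}\label{E:elliptic}
  \Delta v-v+f=0\ \text{ in }\Omega,\qquad \partial_nv=0\ \text{ on }\partial\Omega.
\end{equation}
Lemma~\ref{L:gradient} shows that $C_G$ is finite. Set
\[
  \tilde\beta\coloneqq\max\{0,\min\{1,2\beta-1\}\},\qquad
  \underline v\coloneqq2^{-\gamma/\alpha},\qquad
  C_{\alpha,\gamma}\coloneqq
  \begin{cases}
    (\alpha+1)^2/(4\alpha), & \alpha<1,\\
    1, & \alpha\ge1,\ \gamma\le1,\\
    \gamma^2/(2\gamma-1), & \alpha\ge1,\ \gamma>1.
  \end{cases}
\]
For $\beta\ge1$ also set, with $0^0=1$,
\[
  \Theta\coloneqq\sup_{s\ge0}\frac{s}{(1+s)^\beta}=\frac{(\beta-1)^{\beta-1}}{\beta^\beta}.
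\]

\subsection{Statement of the main result}

The thresholds are
\[
  \chi_1\coloneqq4\sqrt{\frac{1+\tilde\beta}{(2m-1)C_{\alpha,\gamma}}},\qquad
  \chi_3\coloneqq\frac1{2+\beta C_G},
\]
together with, for $\beta\ge1$,
\[
  \chi_2\coloneqq\min\Big\{\frac1{2\Theta},\,
    \frac{4(1+\underline v)^\beta}{\sqrt{(2m-1)C_{\alpha,\gamma}}}\Big\},\qquad
  \chi_4\coloneqq\min\Big\{\frac1{2\Theta},\,(1+\underline v)^\beta\chi_3\Big\}.
\]
For $0\le\beta<1$, put $\chi_2\coloneqq\chi_1$ and $\chi_4\coloneqq\chi_3$.

\begin{theorem}[Global exponential stability]\label{T:main}
Let $m\ge1$, $\alpha,\gamma>0$ and $\beta\ge0$. Suppose that one of the following
holds:
\begin{itemize}
  \item[(i)] $\chi_0\le0$;
  \item[(ii)] $\alpha+1\ge2\gamma$ and $0<\chi_0<\max\{\chi_1,\chi_2\}$;
  \item[(iii)] $\alpha+1\ge m+\gamma$ and $0<\chi_0<\max\{\chi_3,\chi_4\}$.
\end{itemize}
Then there is $\lambda>0$ such that every solution satisfies, for some $C>0$,
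\begin{equation}\label{E:decay}
  \Norm{u(t)-1}_{C^1}+\Norm{v(t)-1}_{C^1}\le Ce^{-\lambda t}\qquad\text{for all }t\ge1.
\end{equation}
In particular, $(1,1)$ is globally asymptotically stable in the sense of
\cite[Definition~2.1]{II}.
\end{theorem}

The proof occupies Section~\ref{S:proof}.

\subsection{Remarks on the result and the techniques}

\begin{remark}[Comparison of the statements]
Our $\chi_i$ is the threshold $\chi^{**,i}_{\mathrm L,\beta}$ of \cite{II}, except
that \cite{II} uses a particular constant satisfying \eqref{E:CG}, equal to $2$
when $N=1$. We use the least one, and the thresholds are nonincreasing in $C_G$.
Thus Theorem~\ref{T:main} contains \cite[Theorem~2.3]{II}, where condition (iii)
also requires $\gamma\ge1$.

The proof gives slightly more. In $\chi_1$, the factor $1+\tilde\beta$ can be
replaced by the reciprocal of $\int_0^1(1+s)^{-2\beta}\,ds$, which is larger unless
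$\beta\in\{0,1\}$. Under (i), one can take $\lambda=\min\{1,\alpha\}/(2N+2)$,
whatever the strength of the repulsion.
\end{remark}

\begin{remark}[Methods and their sources]\leavevmode
\begin{itemize}
  \item[(1)] (Repulsion) The monotonicity of $M$ is known from \cite{I}, and the
  mass balance is used in \cite{II}. We combine them by dividing $u$ by $M$. The
  mass of $u/M$ is then monotone, and connectedness of $\Omega$ takes the place of
  persistence and of the strong maximum principle.

  \item[(2)] (Entropy) The function $h$, the inequality \eqref{E:entropy} and the
  power inequality \eqref{E:power} come from \cite{II}. We use one test function
  in the elliptic equation for both $\chi_1$ and $\chi_2$. The idea of obtaining a
  rate by comparing an entropy with its dissipation near equilibrium, and then
  interpolating, appears in \cite{BW,HZ}. Lemma~\ref{L:rate} is a version that
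  does not require convergence to be proved first.

  \item[(3)] (Extremal values) The logarithm of the ratio of an upper and a lower
  bound is the quantity used in \cite{TW,GST,II}, where the bounds solve an
  auxiliary ODE system. We apply it to $M$ and $\ell$ themselves, so there is no
  system to solve and no comparison to justify. The inequalities at the extremal
  points, and the resulting bound $v\ge\underline v$, are as in \cite{II}.

  \item[(4)] (Gradient estimate) Inequality \eqref{E:CG} and its use in
  \eqref{E:expanded} are due to \cite[Lemma~5.2]{II}. It is a Neumann version of
  the inequalities of Glaeser \cite{G} and Li--Nirenberg \cite{LN}. The proof in
  \cite{II} reflects across $\partial\Omega$ and applies Harnack and
  $C^{1,\theta}$ estimates to the reflected equation. We keep its choice of scale
  but use heat kernel bounds, which already hold up to the boundary.
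\end{itemize}
\end{remark}

\section{Global stability and proof of Theorem~\ref{T:main}}\label{S:proof}

In this section, $(u,v)$ is a fixed solution, except in Lemma~\ref{L:gradient}.
Lemma~\ref{L:smoothing} in the appendix, whose proof relies only on the material
up to Lemma~\ref{L:gradient}, shows that $\sup_{t\ge2}\Norm{u(t)}_{C^1}<\infty$.
It also reduces \eqref{E:decay} to
\begin{equation}\label{E:goal}
  \Norm{u(t)-1}_1\le Ce^{-\mu t}\quad\text{for large $t$, with $\mu>0$ independent of the solution.}
\end{equation}

We begin with two standard facts. First, if $w\in C^2(\overline\Omega)$ satisfies
$\partial_nw=0$ and attains its maximum at $x\in\overline\Omega$, then
\begin{equation}\label{E:max}
  \nabla w(x)=0,\qquad \Delta w(x)\le0.
\end{equation}
Indeed, at a boundary maximum both the tangential and the normal derivatives
vanish. Taylor's formula gives $e\cdot D^2w(x)e\le0$ for all inward directions
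$e$, and hence for all $e$ by symmetry and continuity. In particular,
\eqref{E:elliptic} implies $\min f\le v\le\max f$.

Second, let $P_t$ be the Neumann heat semigroup and $p(t,x,y)$ its kernel. It
preserves positivity, and $P_t1=1$. There is $\Lambda=\Lambda(\Omega)\ge1$ such
that, for $0<t\le1$ and $x,y\in\overline\Omega$,
\begin{equation}\label{E:Gauss}
  |\nabla_xp(t,x,y)|\le\Lambda t^{-\frac{N+1}2}e^{-\frac{|x-y|^2}{\Lambda t}},
  \qquad
  p(t,x,y)\ge\Lambda^{-1}t^{-\frac N2}e^{-\frac{\Lambda|x-y|^2}{t}}.
\end{equation}
See \cite{EI} or \cite[Theorem~2.2]{Mo} for the first bound, and \cite{CK} or
\cite[Theorem~4]{COY} for the second. Put $\kappa=\Lambda^2$ and
$A=\Lambda^{N+2}$. The first bound at time $t$ and the second at time $\kappa t$
give $|\nabla_xp(t,x,y)|\le At^{-1/2}p(\kappa t,x,y)$. Hence
\begin{equation}\label{E:domination}
  |\nabla P_tw|\le At^{-1/2}P_{\kappa t}|w|
  \qquad\text{for }w\in C(\overline\Omega),\ 0<t\le1/\kappa.
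\end{equation}

The first of our three lemmas is the gradient estimate.

\begin{lemma}[Gradient estimate]\label{L:gradient}
The constant $C_G$ is finite, and $C_G\le1$ if $N=1$. Moreover,
\eqref{E:elliptic} implies $\Norm{\nabla v}_\infty\le\sqrt{C_G}\,\osc f$.
\end{lemma}

\begin{proof}
If $f$ is constant, so is $v$. Otherwise subtract $\min f\ge0$ from $f$ and $v$,
and divide both by $\osc f$. It then suffices to bound $|\nabla v|^2/v$ when
$0\le f\le1$. In this case $0\le v\le1$ and $|\Delta v|\le1$. The identity
\[
  v=P_tv-\int_0^tP_s\Delta v\,ds
\]
shows that $P_tv\le v+t$ for all $t>0$. Taking its gradient and using
\eqref{E:domination}, we find
\[
  |\nabla v|\le At^{-1/2}P_{\kappa t}v+2At^{1/2}
  \le At^{-1/2}(v+\kappa t)+2At^{1/2}\qquad\text{for }0<t\le1/\kappa.
\]
At a point $x$, take $t=v(x)/\kappa$, or let $t\downarrow0$ if $v(x)=0$. This
gives $|\nabla v(x)|\le4A\sqrt{\kappa v(x)}$, so $C_G\le16\kappa A^2$.

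If $N=1$, then $(e^x(v'-v))'=-e^xf\le0$, and $v'-v\le0$ at the left endpoint. So
$v'\le v$, and by symmetry $|v'|^2\le v^2\le v$. The last assertion is
\eqref{E:CG} applied to $f-\min f$ and $v-\min f\le\osc f$.
\end{proof}

The second lemma follows the quantities $M$ and $\ell$ of \eqref{E:Ml}. They are
locally Lipschitz on $(0,\infty)$, and $\ell^\gamma\le v\le M^\gamma$. Define
\[
  v_0\coloneqq
  \begin{cases}
    \underline v & \text{if $\beta\ge1$ and $0<\chi_0<1/(2\Theta)$},\\
    0 & \text{otherwise.}
  \end{cases}
\]

\begin{lemma}[Extremal values]\label{L:extrema}\leavevmode
\begin{itemize}
  \item[(1)] If $\chi_0\le0$, then $(\ln M)'\le1-M^\alpha$ for a.e.\ $t>0$.
  \item[(2)] If $\chi_0>0$, there is $t_0\ge2$ such that $v\ge v_0$ for
  $t\ge t_0$ and, for a.e.\ $t\ge t_0$,
  \begin{equation}\label{E:ratio}
    \Big(\ln\frac M\ell\Big)'
    \le(2+\beta C_G)\chi(v_0)\,M^{m-1}(M^\gamma-\ell^\gamma)-(M^\alpha-\ell^\alpha).
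  \end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ and $\ell$ be differentiable at $t$. If $M(t)=1$, then $M'(t)=0$, and we
put $G^+=0$. Otherwise choose $x$ with $u(t,x)=M(t)$ and put $G^+=G(t,x)$. The
function $M-u(\cdot,x)$ has a minimum at $t$, so $M'(t)=u_t(t,x)$. Define $G^-$
from $\ell$ in the same way. By \eqref{E:expanded} and \eqref{E:max},
\begin{equation}\label{E:extrema}
  (\ln M)'\le1-M^\alpha+M^{m-1}G^+,\qquad
  (\ln\ell)'\ge1-\ell^\alpha+\ell^{m-1}G^-.
\end{equation}

(1) We have $u^\gamma\ge v$ at a maximum point of $u$, so $G^+\le0$.

(2) The lower bound needs proof only if $v_0=\underline v$. Then
$G\ge-v\chi(v)\ge-\chi_0\Theta$. Since $\ell^{m-1}\le1$, \eqref{E:extrema} gives
the linear inequality
\[
  (\ell^{-\alpha})'\le\alpha-\alpha(1-\chi_0\Theta)\,\ell^{-\alpha}.
\]
Therefore $\limsup_{t\to\infty}\ell^{-\alpha}\le(1-\chi_0\Theta)^{-1}<2$, and
$v\ge\ell^\gamma\ge\underline v$ for large $t$.

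For $t\ge t_0$ we have $0<\chi(v)\le\chi(v_0)$. With
$\omega=M^\gamma-\ell^\gamma$, we also have $|u^\gamma-v|\le\omega$ and
$|\nabla v|^2\le C_Gv\omega$. Hence $G^+\le(1+\beta C_G)\chi(v_0)\omega$ and
$G^-\ge-\chi(v_0)\omega$. Subtract the inequalities in \eqref{E:extrema} and use
$\ell^{m-1}\le M^{m-1}$.
\end{proof}

The third lemma turns dissipation into a rate.

\begin{lemma}[From dissipation to decay]\label{L:rate}
Let $z(t,\cdot)$, $t\ge t_0$, be bounded in $C^1(\overline\Omega)$ with values in
$[0,K]$, and let $\phi\ge0$ be continuous on $[0,K]$. Let $F\ge0$ be locally
Lipschitz with $F'\le-\int_\Omega\phi(z)$ a.e. Suppose there are
$\mu,\varepsilon>0$ such that, at each $t\ge t_0$,
\[
  \int_\Omega\phi(z)\ge\mu F\qquad\text{or}\qquad
  \max_{\overline\Omega}\phi(z)\ge\varepsilon.
\]
Then $F(t)\le Ce^{-\mu t}$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
The functions $\phi(z(t,\cdot))$ are equicontinuous. In the second alternative,
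therefore, $\phi(z)\ge\varepsilon/2$ on the part of $\Omega$ inside a ball of
fixed radius centered in $\overline\Omega$. So $\int_\Omega\phi(z)\ge d$ for some
$d>0$ independent of $t$. Thus $F'\le-\min\{\mu F,d\}$. The nonincreasing function
$F$ is at most $d/\mu$ after a finite time, and from then on $F'\le-\mu F$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} under condition (i)}

\begin{proof}
By Lemma~\ref{L:extrema}(1), $(\ln M)'\le1-M^\alpha\le-\alpha\ln M$. Hence
$M-1\le Ce^{-\alpha t}$ for $t\ge2$. Put
\[
  z\coloneqq\frac uM\in(0,1],\qquad F\coloneqq\int_\Omega(1-z),\qquad
  \phi(s)\coloneqq s(1-s^\alpha).
\]
Since $\int_\Omega u_t=\int_\Omega u(1-u^\alpha)$, we have a.e.
\[
  F'=(\ln M)'\int_\Omega z-\int_\Omega z(1-u^\alpha)
  \le-\int_\Omega z(M^\alpha-u^\alpha)\le-\int_\Omega\phi(z).
\]
In particular, the mean of $z$ is nondecreasing. So there is $\sigma\in(0,1/2]$
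such that $\max z(t,\cdot)\ge\sigma$ for all $t\ge2$.

Fix $t\ge2$. If $z\ge1/2$ throughout $\Omega$, then $\phi(z)\ge\mu(1-z)$ with
$\mu=\frac12\min\{1,\alpha\}$. Otherwise, because $\Omega$ is connected, $z$ takes
a value in $[\sigma,1/2]$, and there $\phi\ge\sigma(1-2^{-\alpha})$.
Lemma~\ref{L:rate} gives $F\le Ce^{-\mu t}$. Finally,
$\Norm{u-1}_1\le|\Omega|(M-1)+F$, which proves \eqref{E:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} under condition (ii)}

\begin{proof}
Let $t\ge t_0$, with $t_0$ from Lemma~\ref{L:extrema}(2). Put
\[
  h(s)\coloneqq\int_1^s(1-r^{1-2m})\,dr\ge0,\qquad F\coloneqq\int_\Omega h(u).
\]
Then $h''(s)=(2m-1)s^{-2m}$, and
$(sh'(s)-(s-1))(s^\alpha-1)=(1-s^{2-2m})(s^\alpha-1)\ge0$. Integrating by parts
and completing the square,
\begin{align}
  F'&=-\int_\Omega h''(u)\big(|\nabla u|^2-u^m\chi(v)\nabla u\cdot\nabla v\big)
      -\int_\Omega uh'(u)(u^\alpha-1)\nonumber\\
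    &\le\frac{2m-1}4\int_\Omega\chi(v)^2|\nabla v|^2-\int_\Omega(u-1)(u^\alpha-1).
  \label{E:entropy}
\end{align}

Let $j(s)=\int_0^1\chi(1+\theta(s-1))^2\,d\theta$ be the average of $\chi^2$
between $1$ and $s$. It is positive and nonincreasing. Test the elliptic equation
with $\int_1^v\chi^2=j(v)(v-1)$. Since $(v-1)(u^\gamma-v)\le\frac14(u^\gamma-1)^2$
and $v\ge v_0$,
\begin{equation}\label{E:test}
  \int_\Omega\chi(v)^2|\nabla v|^2=\int_\Omega j(v)(v-1)(u^\gamma-v)
  \le\frac{j(v_0)}4\int_\Omega(u^\gamma-1)^2.
\end{equation}

Next let $a=\min\{\alpha,\max\{1,2\gamma-1\}\}$. Then $2\gamma-1\le a\le\alpha$
and $C_{\alpha,\gamma}=(a+1)^2/(4a)$. For $s>0$, the quantity $|s^r-1|$ is
nondecreasing in $r>0$. This and the Cauchy--Schwarz inequality give
\begin{equation}\label{E:power}
  (s^\gamma-1)^2\le\Big(\frac{a+1}2\int_1^sr^{\frac{a-1}2}\,dr\Big)^2
  \le C_{\alpha,\gamma}(s-1)(s^a-1)\le C_{\alpha,\gamma}(s-1)(s^\alpha-1).
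\end{equation}
By \eqref{E:entropy}--\eqref{E:power}, $F'\le-\int_\Omega\phi(u)$, where
\[
  \phi(s)\coloneqq\delta(s-1)(s^\alpha-1),\qquad
  \delta\coloneqq1-\frac{(2m-1)C_{\alpha,\gamma}}{16}\,j(v_0).
\]

We check that $\delta>0$. If $\chi_0<\chi_1$, this follows from
\[
  j(v_0)\le j(0)=\chi_0^2\int_0^1(1+s)^{-2\beta}\,ds\le\frac{\chi_0^2}{1+\tilde\beta}.
\]
The last inequality is trivial for $\tilde\beta=0$. For $\tilde\beta>0$ we have
$2\beta\ge1+\tilde\beta$, so the integral is at most
$(1-2^{-\tilde\beta})/\tilde\beta$, and we use $2^{\tilde\beta}\le1+\tilde\beta$.
In the remaining case $\beta\ge1$ and $\chi_0<\chi_2$. Then $v_0=\underline v<1$,
and $\delta>0$ follows from $j(v_0)\le\chi(\underline v)^2$.

Both $\phi$ and $h$ vanish only at $1$, and exactly to second order. So
$\phi\ge2\mu h$ on $[1/2,3/2]$ for some $\mu>0$ independent of the solution. At
each time, either $u$ takes all its values in this interval, or
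$\max\phi(u)\ge\min\{\phi(1/2),\phi(3/2)\}$. Lemma~\ref{L:rate} with $z=u$ gives
$F\le Ce^{-2\mu t}$. Since $u$ is bounded and $h''$ is positive and decreasing,
$(u-1)^2\le Ch(u)$. This proves \eqref{E:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} under condition (iii)}

\begin{proof}
Put $\delta\coloneqq1-(2+\beta C_G)\chi(v_0)$. If $\chi_0<\chi_3$, then $\delta>0$
because $\chi(v_0)\le\chi_0$. In the remaining case $\beta\ge1$ and
$\chi_0<\chi_4$, so $v_0=\underline v$ and again $\delta>0$. Since $\ell\le1\le M$
and $m+\gamma-1\le\alpha$,
\[
  M^{m-1}(M^\gamma-\ell^\gamma)\le M^{m+\gamma-1}-\ell^{m+\gamma-1}\le M^\alpha-\ell^\alpha.
\]
Let $F\coloneqq(M/\ell)^\alpha-1$. By \eqref{E:ratio}, for a.e.\ $t\ge t_0$,
\[
  F'\le-\alpha\delta\Big(\frac M\ell\Big)^\alpha(M^\alpha-\ell^\alpha)
  =-\alpha\delta M^\alpha F\le-\alpha\delta F.
\]
Therefore $\Norm{u-1}_\infty\le M/\ell-1=(1+F)^{1/\alpha}-1\le Ce^{-\alpha\delta t}$,
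which proves \eqref{E:goal}.
\end{proof}

\appendix
\section{A smoothing estimate for bounded solutions}\label{S:appendix}

The following standard semigroup argument holds for every $\chi_0\in\mathbb R$.
It does not require a lower bound for $u$.

\begin{lemma}[Smoothing]\label{L:smoothing}
Every solution satisfies $\sup_{t\ge2}\Norm{u(t)}_{C^1}<\infty$. If
$\Norm{u(t)-1}_1\le Ce^{-\mu t}$ for large $t$, then \eqref{E:decay} holds with
$\lambda=\mu/(N+1)$.
\end{lemma}

\begin{proof}
Let $w=u-1$ and $t\ge1$. Since $u$ is bounded,
$|u^\gamma-1|+|u^\alpha-1|\le C|w|$. The bounds
$\min u^\gamma\le v\le\max u^\gamma$ and Lemma~\ref{L:gradient} then give
\begin{equation}\label{E:v-bound}
  \Norm{v-1}_{C^1}+\Norm{G}_\infty\le C\Norm{w}_\infty\le C.
\end{equation}
As $m\ge1$, equation \eqref{E:expanded} therefore has the form $w_t=\Delta w+q$
with $\Norm{q}_\infty\le C\Norm{w}_{C^1}$.

For $0<\tau\le1/\kappa$, let $S=\sup_{0<s\le\tau}\sqrt s\,\Norm{w(t+s)}_{C^1}$,
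which is finite. Duhamel's formula and \eqref{E:domination} yield
\[
  S\le C\Norm{w(t)}_\infty
   +CS\sup_{0<s\le\tau}\sqrt s\int_0^s\frac{dr}{\sqrt{(s-r)r}}
  =C\Norm{w(t)}_\infty+C\pi\sqrt\tau\,S,
\]
with $C$ independent of $t$ and $\tau$. Fix $\tau$ so that
$C\pi\sqrt\tau\le1/2$. Then
\begin{equation}\label{E:smooth}
  \Norm{w(t+\tau)}_{C^1}\le C\Norm{w(t)}_\infty\qquad\text{for all }t\ge1,
\end{equation}
which proves the first assertion.

For the second, the Gagliardo--Nirenberg inequality gives, for large $t$,
\[
  \Norm{w}_\infty\le C\Norm{w}_{C^1}^{N/(N+1)}\Norm{w}_1^{1/(N+1)}
  \le Ce^{-\mu t/(N+1)}.
\]
Now \eqref{E:v-bound} and \eqref{E:smooth} give \eqref{E:decay} for large $t$.
Enlarging $C$ covers the remaining compact time interval.
\end{proof}

\end{document}
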